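\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\numberwithin{equation}{section}

\def\IR{\mathbb R}\def\IC{\mathbb C}
\def\A{\mathcal A}\def\B{\mathcal B}\def\G{\mathcal G}\def\H{\mathcal H}
\def\I{\mathcal I}\def\J{\mathcal J}\def\K{\mathcal K}\def\M{\mathcal M}
\def\hh{\mathfrak h}\def\ox{\otimes}\def\eps{\varepsilon}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

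\title[Ghostly ideals via Julg--Valette operators]{Ghostly ideals of $\ell^p$-coarsely embeddable spaces via Julg--Valette operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K56, 46L80, 47L20}
\keywords{Roe algebra, ghostly ideal, $K$-theory, $\ell^p$-spaces, Julg--Valette operator}

\begin{document}

\begin{abstract}
Ghostly ideals record the operators in a Roe algebra that cannot be detected from matrix entries in given directions at infinity. Guo, Li and Wang proved that, for a bounded geometry space coarsely embeddable into an $\ell^p$-space or an $L^p$-space ($1\le p<\infty$), each ghostly ideal has the same $K$-theory as the geometric ideal it contains. We give a short, self-contained proof. Explicit finite matrices take the place of Bott--Dirac operators and twisted Roe algebras. They show that, modulo the geometric ideal, $N$ copies of a block diagonal ghostly operator are conjugate to $N-1$ copies, and the theorem follows by cancellation.
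\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a metric space with bounded geometry. Following G.~Yu, an operator in the Roe algebra $C^*(X)$ is called a \emph{ghost} if its matrix entries tend to zero at infinity. Compact operators are ghosts, and the converse holds exactly when $X$ has Property A \cite{Roe03,RW14}. Non-compact ghost projections over expanders give counterexamples to the coarse Baum--Connes conjecture \cite{HLS02}. In contrast, when $X$ coarsely embeds into Hilbert space the conjecture holds \cite{Yu00}, and Finn-Sell showed that the ghosts then have the same $K$-theory as the compact operators \cite{FS14}.

More generally, each invariant open set $U\subseteq\beta X$ determines a \emph{geometric ideal} $\I(X,U)$ and a \emph{ghostly ideal} $\G(X,U)$ containing it. For $U=X$ these are the compact operators and the ghosts. For spaces coarsely embeddable into Hilbert space, the two ideals were shown to have the same $K$-theory by Wang and Zhang \cite{WZ23} in the uniform Roe algebra, and by Wang, Fu and Zhang \cite{WFZ25} in the Roe algebra. Both proofs rest on Tu's $K$-amenability theorem for a-T-menable groupoids \cite{Tu99}. That theorem is not known to apply to bounded geometry spaces embeddable into $\ell^p$ with $p>2$; whether all such spaces embed into Hilbert space is an open question (see \cite{LZZ26}). Guo, Li and Wang \cite{GLW25} nevertheless obtained the following result, of which we give a new proof.

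\begin{Thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $1\le p<\infty$, and let $X$ be a bounded geometry metric space that coarsely embeds into an $\ell^p$-space or an $L^p$-space. For every invariant open set $U\subseteq\beta X$, the map
\[
i_*:K_*(\I(X,U))\longrightarrow K_*(\G(X,U))
\]
induced by the inclusion is an isomorphism.
\end{Thm}

To our knowledge, the proof in \cite{GLW25} is the only earlier one for $p>2$. It uses the $\ell^p$-Bott--Dirac operators of Wang, Xie, Yu and Zhu \cite{WXYZ24} to map both ideals into a twisted Roe algebra, where they can be compared asymptotically. An Eilenberg swindle and a stacking homotopy then show that no information was lost. The proof below uses no differential operator, twisted algebra, index map or homotopy, and it treats all $p$ at once. From $K$-theory it needs only the six-term exact sequence and two elementary facts about $*$-homomorphisms. There are three stages.

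\emph{1. Reduction to block diagonal operators}: We insert one ideal between $\I(X,U)$ and $\G(X,U)$, so that each of the two resulting quotients is represented by block diagonal operators with finite blocks (Proposition \ref{pro:reduction}).

\emph{2. A finite-dimensional construction}: To the points $v$ of a finite subset of $\ell^p$ we attach square matrices $W_v$. They are partial isometries with a common one-dimensional kernel, and the function $(v,w)\mapsto 1-W_vW_w^*$ can be cut off near the diagonal with an error independent of the dimension (Proposition \ref{pro:matrices}).

\emph{3. Cancellation}: Replace the $n$-th block of a ghostly operator by $N_n$ copies of itself, where $N_n$ is the size of the matrices for that block. Conjugation by the $W_v$ discards one of the copies, but changes the operator only by an element of the geometric ideal (Lemma \ref{lem:key}). Hence the identity map of the quotient induces zero in $K$-theory (Proposition \ref{pro:vanishing}).

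Several ingredients come from earlier work. The matrices are obtained from the operator of Julg and Valette \cite{JV84}, in the weighted form that Brodzki, Guentner and Higson \cite{BGH19} defined for CAT(0) cube complexes; we need only products of finite paths. The exponent $p/2$ in our weights is that of the Mazur map, which plays the corresponding role in \cite{KY12,WXYZ24}. Cutting $X$ into annuli is standard \cite{Yu00,CWY13}. Approximation by Schur multipliers of finite propagation is the method of \cite[Proposition 11.43]{Roe03}, and the observation that ghostly operators become geometric once they are localized in the target space underlies the last step of \cite{GLW25}. The contribution here is the estimate in stage 2 and its use for the exact cancellation in stage 3.

Replacing $K$-theory by a count of ranks gives a direct proof of a consequence drawn in \cite{GLW25}.

\begin{Cor}[Corollary \ref{cor:projections}]
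If a sparse space with bounded geometry coarsely embeds into an $L^p$-space with $1\le p<\infty$, then every ghost projection in its Roe algebra is compact.
\end{Cor}

Section \ref{sec:ideals} contains the definitions and the reduction. Section \ref{sec:proof} proves the theorem in four steps, and Section \ref{sec:application} treats ghost projections.

\section{Roe algebras and their geometric and ghostly ideals}\label{sec:ideals}

\subsection{Definitions and the main theorem}

Throughout, $(X,d)$ has \emph{bounded geometry}: the number $b_r=\sup_{x\in X}\#B(x,r)$ is finite for each $r\geq0$. A map $f$ from $X$ to a Banach space is a \emph{coarse embedding} if
\[
\rho_-(d(x,y))\le\|f(x)-f(y)\|\le\rho_+(d(x,y))\qquad(x,y\in X)
\]
for non-decreasing functions $\rho_\pm:[0,\infty)\to[0,\infty)$ with $\rho_-(t)\to\infty$ as $t\to\infty$.

Let $\H$ be a separable infinite-dimensional Hilbert space and put $\H_X=\ell^2(X)\ox\H$. We write $T\in\B(\H_X)$ as a matrix with entries $T_{xy}\in\B(\H)$. Its \emph{support} is the set of pairs $(x,y)$ with $T_{xy}\ne0$, and its \emph{propagation} is the supremum of $d(x,y)$ over the support. The operators with finite propagation and compact entries form a $*$-algebra $\IC[X]$, whose norm closure is the \emph{Roe algebra} $C^*(X)$. By the Schur test,
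\begin{equation}\label{eq:schur}
\|T\|\le b_r\sup_{x,y}\|T_{xy}\|\qquad\text{if $T$ has propagation at most $r$.}
\end{equation}

Let $U$ be an open subset of the Stone--\v Cech compactification $\beta X$. Call $Y\subseteq X$ \emph{$U$-small} if its closure in $\beta X$ lies in $U$. The set $U$ is \emph{invariant} if every $r$-neighbourhood of a $U$-small set is $U$-small; this is the same as invariance under the coarse groupoid. For $\eps>0$ put
\[
\row_\eps(T)=\{x\in X\mid \|T_{xy}\|\ge\eps\text{ for some }y\in X\}.
\]

\begin{Def}
The \emph{ghostly ideal} and the \emph{geometric ideal} of an invariant open set $U$ are
\begin{align*}
\G(X,U)&=\{T\in C^*(X)\mid \row_\eps(T)\text{ is $U$-small for all }\eps>0\},\\
\I(X,U)&=\overline{\IC[X]\cap\G(X,U)}.
\end{align*}
\end{Def}

These are the closed two-sided ideals considered in \cite[Section 2]{GLW25}. We fix $U$ and abbreviate them to $\G$ and $\I$. Since $\ell^p$-spaces are $L^p$-spaces, Theorem \ref{thm:intro} reads as follows.

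\begin{Thm}\label{thm:main}
Suppose that $X$ coarsely embeds into $L^p(\Omega,\mu)$ for some measure space $(\Omega,\mu)$ and some $p\in[1,\infty)$. Then the inclusion $\I\to\G$ induces an isomorphism in $K$-theory.
\end{Thm}

\subsection{Solid ideals}

The maps we use act entry by entry, and the following terminology keeps track of the ideals they preserve.

\begin{Def}
A bounded linear map $\Theta:C^*(X)\to\B(\H_X)$ is \emph{dominated} if there is $c>0$ such that every entry $\Theta(T)_{xy}$ is compact and satisfies $\|\Theta(T)_{xy}\|\le c\|T_{xy}\|$. A closed ideal of $C^*(X)$ is \emph{solid} if every dominated map sends it into itself.
\end{Def}

A dominated map does not enlarge supports, so it preserves $\IC[X]$ and, by continuity, $C^*(X)$. Since $\row_\eps(\Theta(T))\subseteq\row_{\eps/c}(T)$, it also preserves $\G$, and hence $\I$. Thus $\I$ and $\G$ are solid. The sum and the intersection of two solid ideals are solid.

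\subsection{Reduction to block diagonal quotients}

A partition $X=\bigsqcup_nX_n$ into non-empty finite sets has a \emph{block diagonal compression}
\[
E(T)=\bigoplus_n\chi_{X_n}T\chi_{X_n},
\]
which is a dominated map. We say that a pair $\A_0\subseteq\A_1$ of solid ideals is \emph{block diagonal} if $(\id-E)(\A_1)\subseteq\A_0$ for some such partition.

\begin{Pro}\label{pro:reduction}
There is a solid ideal $\M$ with $\I\subseteq\M\subseteq\G$ such that the pairs $\I\subseteq\M$ and $\M\subseteq\G$ are both block diagonal.
\end{Pro}

\begin{proof}
If $U$ is empty then $\G=0$. Otherwise $U$ contains a point $x_0$ of the dense set $X$. All balls about $x_0$ are then $U$-small, so $\I$ contains the finitely supported elements of $\IC[X]$.

Let $\Sigma_0$ be the set of even squares and $\Sigma_1$ the set of odd squares. For $j=0,1$, cut $[0,\infty)$ into half-open intervals at the points of $\Sigma_j$. Their non-empty preimages under $x\mapsto d(x,x_0)$ partition $X$ into finite sets; let $E_j$ be the associated compression. Put
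\[
Y_j(r)=\{x\in X\mid\dist(d(x,x_0),\Sigma_j)\le r\}.
\]
If $T$ has propagation at most $r$, then $T-E_j(T)$ is supported in $Y_j(r)\times Y_j(r)$. Also, $Y_0(r)\cap Y_1(r')$ is finite for all $r,r'$, because the gaps between consecutive squares tend to infinity.

Let $\J$ be the closure of the set of $T\in\IC[X]$ supported in $Y_0(r)\times Y_0(r)$ for some $r$. It is an ideal, as the $s$-neighbourhood of $Y_0(r)$ lies in $Y_0(r+s)$. It is solid, as dominated maps do not enlarge supports. The preceding paragraph and continuity give
\[
(\id-E_0)(C^*(X))\subseteq\J\qquad\text{and}\qquad(\id-E_1)(\J)\subseteq\I.
\]
Set $\M=\I+(\G\cap\J)$. Then $(\id-E_0)(\G)\subseteq\G\cap\J\subseteq\M$ and $(\id-E_1)(\M)\subseteq\I$.
\end{proof}

\section{The $\ell^p$-Julg--Valette construction and cancellation}\label{sec:proof}

Fix $p\in[1,\infty)$. The first two steps concern only finite matrices.

\subsection{Step 1. The Julg--Valette operator on a path}

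We start with a scalar inequality of the type used by Brezis and Lieb \cite{BL83}. Its advantage is that both terms on the right can be summed over the coordinates of $\ell^p$.

\begin{Lem}\label{lem:scalar}
For each $\eps>0$ there is $C_\eps\ge4$, depending only on $\eps$ and $p$, such that
\[
(s^{p/2}-t^{p/2})^2\le\eps s^p+C_\eps|s-t|^p\qquad(s,t\ge0).
\]
\end{Lem}

\begin{proof}
Choose $\eta\in(0,1)$ such that $(1-\lambda^{p/2})^2\le\eps$ whenever $|1-\lambda|\le\eta$. If $|s-t|\le\eta s$, the left side is at most $\eps s^p$. Otherwise it is at most $\max(s,t)^p\le(1+\eta^{-1})^p|s-t|^p$.
\end{proof}

Let $\Lambda\subset\IR$ be finite and non-empty. Its \emph{cells} are its points, called \emph{vertices}, and the closed intervals between consecutive points, called \emph{edges}. Let $\hh_\Lambda$ be the Hilbert space with an orthonormal basis $(\delta_c)$ indexed by the cells. We grade it by the operator $\gamma_\Lambda$ that is $1$ on vertices and $-1$ on edges. There is one more vertex than there are edges, so $\gamma_\Lambda$ has trace $1$.

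For $a\in\Lambda$, let $h_a$ be the diagonal operator whose eigenvalue at a cell $c$ is
\[
h_a(c)=\max_{t\in c}|t-a|.
\]
Pair each edge $c$ with its endpoint $u$ farther from $a$. Every vertex other than $a$ belongs to exactly one pair, and $h_a(c)=h_a(u)=|u-a|$. Define
\[
D_a\delta_c=|u-a|^{p/2}\delta_u,\qquad D_a\delta_u=|u-a|^{p/2}\delta_c,\qquad D_a\delta_a=0.
\]
The operator $D_a$ is odd and self-adjoint, and $D_a^2=h_a^p$.

\begin{Lem}\label{lem:path}
For $a,b\in\Lambda$ and $\eps>0$ we have $(D_a-D_b)^2\le\eps h_a^p+C_\eps|a-b|^p$.
\end{Lem}

\begin{proof}
We split $\hh_\Lambda$ into orthogonal subspaces invariant under $D_a$, $D_b$ and $h_a$. The first is spanned by the cells contained in the closed segment between $a$ and $b$. There $D_a$ and $D_b$ have norm at most $|a-b|^{p/2}$, so $(D_a-D_b)^2\le4|a-b|^p$.

The remaining cells are paired in the same way for $a$ and for $b$. On the span of such a pair $\{\delta_c,\delta_u\}$, the operator $(D_a-D_b)^2$ is the scalar $(|u-a|^{p/2}-|u-b|^{p/2})^2$, and $h_a$ is the scalar $|u-a|$. Now apply Lemma \ref{lem:scalar}.
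\end{proof}

\subsection{Step 2. Products of paths}

The next proposition contains all the geometry of $\ell^p$ that we need. Its constants depend neither on the dimension $m$ nor on the set $Z$.

\begin{Pro}\label{pro:matrices}
Let $Z\subset\IR^m$ be finite and non-empty. There are a finite-dimensional Hilbert space $V$, a rank one projection $e$ on $V$, operators $W_v$ with $W_v^*W_v=1-e$, and projections $P_{v,R}$ on $V$, for $v\in Z$ and $R>0$, such that the operators
\[
k(v,w)=1-W_vW_w^*\qquad(v,w\in Z)
\]
have the following properties.
\begin{itemize}
\item[(1)] $P_{v,R}\,k(v,w)\,P_{w,R}=0$ whenever $\|v-w\|_p>2R$.
\item[(2)] $\|k(v,w)-P_{v,R}\,k(v,w)\,P_{w,R}\|\le4\big(\eps+C_\eps R^{-p}\|v-w\|_p^p\big)^{1/2}$ for all $\eps,R>0$.
\end{itemize}
\end{Pro}

\begin{proof}
\emph{Construction.} Let $\Lambda_i$ be the set of $i$-th coordinates of points of $Z$. Grade the space $\hh=\hh_{\Lambda_1}\ox\dots\ox\hh_{\Lambda_m}$ by $\gamma_{\Lambda_1}\ox\dots\ox\gamma_{\Lambda_m}$. This operator has trace $1$, so the even and odd parts satisfy
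\[
\dim\hh^+=\dim\hh^-+1.
\]
The product basis of $\hh$ is indexed by the boxes $c=c_1\times\dots\times c_m\subset\IR^m$, where $c_i$ is a cell of $\Lambda_i$. For $v\in Z$, let $h_v$ be the diagonal operator with eigenvalues
\[
h_v(c)=\max_{z\in c}\|z-v\|_p=\Big(\sum_ih_{v_i}(c_i)^p\Big)^{1/p}.
\]
Its kernel is spanned by the box $\{v\}$, which is even. The triangle inequality gives
\begin{equation}\label{eq:triangle}
|h_v(c)-h_w(c)|\le\|v-w\|_p\le h_v(c)+h_w(c).
\end{equation}

Define an odd self-adjoint operator on $\hh$ by
\[
D_v=\sum_{i=1}^m\gamma_{\Lambda_1}\ox\dots\ox\gamma_{\Lambda_{i-1}}\ox D_{v_i}\ox1\ox\dots\ox1.
\]
Distinct summands anticommute, and the same is true for $D_v-D_w$. So the square of either sum is the sum of the squares of its terms. This gives $D_v^2=h_v^p$ and, by Lemma \ref{lem:path},
\begin{equation}\label{eq:D}
(D_v-D_w)^2\le\eps h_v^p+C_\eps\|v-w\|_p^p.
\end{equation}
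As $|D_v|=h_v^{p/2}$ is diagonal, Lemma \ref{lem:scalar} and \eqref{eq:triangle} also give
\begin{equation}\label{eq:absD}
(|D_v|-|D_w|)^2\le\eps h_v^p+C_\eps\|v-w\|_p^p.
\end{equation}

Let $F_v=\operatorname{sign}(D_v)$, with $\operatorname{sign}(0)=0$. This is an odd self-adjoint contraction, and $F_v^2=1$ on $(\ker h_v)^\perp\supseteq\hh^-$. Fix $R>0$ and let $P_v$ be the projection onto the span of the boxes with $h_v(c)\le R$. It is even, and it commutes with $F_v$ because it is a function of $D_v^2$.

Put $V=\hh^+$ and $P_{v,R}=P_v|_V$. Choose $\tau:\hh^+\to\hh^-$ with $\tau\tau^*=1$, and set
\[
e=1-\tau^*\tau,\qquad W_v=F_v\tau:V\to V.
\]
Then $e$ has rank one, $W_v^*W_v=1-e$, and $k(v,w)$ is the restriction of $1-F_vF_w$ to $V$. It therefore suffices to prove (1) and (2) for $1-F_vF_w$, $P_v$ and $P_w$ on $\hh$.

\emph{Proof of (1).} If $\|v-w\|_p>2R$, then $P_vP_w=0$ by \eqref{eq:triangle}. Hence
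\[
P_v(1-F_vF_w)P_w=P_vP_w-F_vP_vP_wF_w=0.
\]

\emph{Proof of (2).} Write $\theta=(\eps+C_\eps R^{-p}\|v-w\|_p^p)^{1/2}$. A vector $\xi$ in the range of $1-P_v$ has the form $\xi=|D_v|\eta$ with $\|\eta\|\le R^{-p/2}\|\xi\|$, and
\[
(F_v-F_w)\xi=(D_v-D_w)\eta+F_w(|D_w|-|D_v|)\eta.
\]
By \eqref{eq:D} and \eqref{eq:absD}, each term on the right has squared norm at most
\[
\eps\|\xi\|^2+C_\eps\|v-w\|_p^p\|\eta\|^2\le\theta^2\|\xi\|^2.
\]
Thus $(F_v-F_w)(1-P_v)$ and its adjoint have norm at most $2\theta$. Since $F_v^2=1$ on the range of $1-P_v$, it follows that
\[
\|(1-P_v)(1-F_vF_w)\|=\|F_v(1-P_v)(F_v-F_w)\|\le2\theta.
\]
Exchanging $v$ and $w$ and taking adjoints gives $\|(1-F_vF_w)(1-P_w)\|\le2\theta$. These two bounds imply (2), because $A-P_vAP_w=(1-P_v)A+P_vA(1-P_w)$ for any operator $A$.
\end{proof}

\subsection{Step 3. From ghostly operators to geometric operators}\label{sec:step3}

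Let $f:X\to L^p(\Omega,\mu)$ be a coarse embedding. We may take real scalars, since a complex $L^p$-space is isomorphic, as a real Banach space, to a real one. Let $X=\bigsqcup_nX_n$ be any partition into non-empty finite sets, with compression $E$.

For each $n$, approximate the finitely many functions $f(x)$, $x\in X_n$, to within $1/2$ by simple functions. These lie in the span of the characteristic functions of finitely many disjoint sets of finite positive measure, and that span is isometric to some $(\IR^{m_n},\|\cdot\|_p)$. We obtain maps $f_n:X_n\to\IR^{m_n}$ with
\begin{equation}\label{eq:control}
\rho_-(d(x,y))-1\le\|f_n(x)-f_n(y)\|_p\le\rho_+(d(x,y))+1.
\end{equation}
Apply Proposition \ref{pro:matrices} to $Z=f_n(X_n)$, obtaining $V_n$ and $e_n$. For $x,y\in X_n$, write $W_x$, $P_{x,R}$ and $k(x,y)$ for the matrices attached to $f_n(x)$ and $f_n(y)$.

Fix a unitary $\H\ox V_n\cong\H$ for each $n$. These identify $\H_X$ with $\bigoplus_n\ell^2(X_n)\ox\H\ox V_n$, so we can define $\Phi:C^*(X)\to\B(\H_X)$ by
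\[
\Phi(T)=\bigoplus_n(\chi_{X_n}T\chi_{X_n})\ox1_{V_n}.
\]
The map $\Phi$ is contractive. It is dominated, since each $V_n$ is finite-dimensional, and it is a $*$-homomorphism on block diagonal operators.

Choose unit vectors $\zeta_n\in e_nV_n$. Let $e$, $W$, $P_R$ and $S$ be the operators on $\H_X$ of propagation zero whose diagonal entries at $x\in X_n$ are, respectively,
\[
1\ox e_n,\qquad1\ox W_x,\qquad1\ox P_{x,R},\qquad\H\ni\xi\mapsto\xi\ox\zeta_n\in\H\ox V_n\cong\H.
\]
They are multipliers of $C^*(X)$, hence of each closed ideal and of each quotient of two closed ideals. By construction,
\begin{equation}\label{eq:relations}
W^*W=1-e,\qquad S^*S=1,\qquad e\Phi(T)=\Phi(T)e=SE(T)S^*.
\end{equation}

\begin{Lem}\label{lem:key}
If $T\in\G$, then $\Delta(T):=\Phi(T)-W\Phi(T)W^*$ belongs to $\I$.
\end{Lem}

\begin{proof}
For $T\in C^*(X)$ put $\Delta_R(T)=P_R\Delta(T)P_R$. The operators $\Delta(T)$ and $\Delta_R(T)$ are block diagonal, and for $x,y$ in the same block their entries are
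\[
\Delta(T)_{xy}=T_{xy}\ox k(x,y),\qquad\Delta_R(T)_{xy}=T_{xy}\ox P_{x,R}\,k(x,y)\,P_{y,R}.
\]
In particular, $\Delta$ and $\Delta_R$ are dominated maps, and they have norm at most $2$.

If $T\in\IC[X]$ has propagation at most $r$, then \eqref{eq:schur}, \eqref{eq:control} and Proposition \ref{pro:matrices}(2) give
\[
\|\Delta(T)-\Delta_R(T)\|\le4b_r\|T\|\big(\eps+C_\eps R^{-p}(\rho_+(r)+1)^p\big)^{1/2}.
\]
Letting $R\to\infty$ and then $\eps\to0$, we see that $\Delta_R(T)\to\Delta(T)$. The maps are uniformly bounded, so this convergence holds for all $T\in C^*(X)$.

Now let $T\in\G$. Then $\Delta_R(T)\in\G$, since $\G$ is solid. By \eqref{eq:control} and Proposition \ref{pro:matrices}(1), the entry $\Delta_R(T)_{xy}$ vanishes when $\rho_-(d(x,y))>2R+1$, so $\Delta_R(T)$ has finite propagation. Thus $\Delta_R(T)\in\IC[X]\cap\G$, and the limit $\Delta(T)$ lies in $\I$.
\end{proof}

\subsection{Step 4. Cancellation in $K$-theory}

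We use two standard facts about $*$-homomorphisms $\alpha,\alpha':Q\to Q'$ of $C^*$-algebras; see \cite[Section 2.7]{WY20}.
\begin{itemize}
\item[(K1)] If $\alpha(Q)\alpha'(Q)=0$, then $\alpha+\alpha'$ is a $*$-homomorphism and $(\alpha+\alpha')_*=\alpha_*+\alpha'_*$.
\item[(K2)] If $w$ is a partial isometry in the multiplier algebra of $Q'$ with $w^*w\,\alpha(a)=\alpha(a)$ for all $a$, then $\Ad_w\circ\alpha:a\mapsto w\alpha(a)w^*$ is a $*$-homomorphism and $(\Ad_w\circ\alpha)_*=\alpha_*$.
\end{itemize}

\begin{Pro}\label{pro:vanishing}
Let $X$ be as in Theorem \ref{thm:main}. If $\A_0\subseteq\A_1$ is a block diagonal pair of solid ideals with $\I\subseteq\A_0\subseteq\A_1\subseteq\G$, then $K_*(\A_1/\A_0)=0$.
\end{Pro}

\begin{proof}
Carry out Step 3 for a partition with $(\id-E)(\A_1)\subseteq\A_0$, and put $Q=\A_1/\A_0$. As both ideals are solid, $E$ and $\Phi$ descend to $Q$. The first induces the identity, so every element of $Q$ has a block diagonal representative. The second therefore induces a $*$-homomorphism $\phi:Q\to Q$.

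By \eqref{eq:relations}, $\phi$ is the orthogonal sum of the $*$-homomorphisms $e\phi=\Ad_S$ and $\psi=(1-e)\phi$. Hence (K1) and (K2) give
\[
\phi_*=\id+\psi_*.
\]
On the other hand, $\Delta(\A_1)\subseteq\I\subseteq\A_0$ by Lemma \ref{lem:key}, and $W=W(1-e)$. So $\phi=\Ad_W\circ\phi=\Ad_W\circ\psi$. Since $W^*W=1-e$, (K2) gives
\[
\phi_*=\psi_*.
\]
Subtracting, we find that the identity map of $K_*(Q)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\M$ from Proposition \ref{pro:reduction}. By Proposition \ref{pro:vanishing}, the quotients $\M/\I$ and $\G/\M$ have zero $K$-theory. The six-term exact sequence shows that the inclusions $\I\to\M$ and $\M\to\G$ induce isomorphisms in $K$-theory, and so does their composition.
\end{proof}

\begin{Rem}
The dimensions of the spaces $V_n$ are unbounded in general. This is harmless in $C^*(X)$, where entries may be arbitrary compact operators. The argument does not address uniform Roe algebras or the ideals with restricted rank distributions of \cite{WFZ25}, which are also outside the scope of the theorem in \cite{GLW25}.
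\end{Rem}

\section{An application to ghost projections}\label{sec:application}

A space is \emph{sparse} if it is a disjoint union of finite sets $X_n$ with $d(X_n,X\setminus X_n)\to\infty$. The following statement is deduced from the $K$-theory isomorphism in \cite[Section 4]{GLW25}. For Hilbert space embeddings, Li, Zhang and Zhu \cite{LZZ26} have given a different proof without $K$-theory, which also covers quasi-local algebras.

\begin{Cor}\label{cor:projections}
Let $X$ be a sparse space with bounded geometry that coarsely embeds into an $L^p$-space, $1\le p<\infty$. Then every ghost projection $q\in C^*(X)$ is compact.
\end{Cor}

\begin{proof}
Take $U=X$, so that $\I=\K(\H_X)$ and $\G$ is the ideal of ghosts, and carry out Step 3 for the partition $(X_n)$. Sparseness implies that $q-E(q)$ is compact. Hence $q'=\chi_{[1/2,\infty)}(E(q))$ is a block diagonal projection that differs from $q$ by a compact operator. In particular $q'\in\G$, and its blocks $q_n$ have finite rank.

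By Lemma \ref{lem:key}, $\Delta(q')$ is compact, so the norms of its blocks tend to zero. Its $n$-th block is the difference of two projections, of ranks
\[
\rank(q_n)\dim V_n\qquad\text{and}\qquad\rank(q_n)(\dim V_n-1).
\]
Projections of different ranks are at distance one. Thus $q_n=0$ for all large $n$, and $q$ is compact.
\end{proof}

By \cite[Theorem 1.3]{BFV24}, a bounded geometry space has the operator norm localization property for equi-approximable finite-rank projections, $ONL_{\mathcal P_{Fin}}$, if every ghost projection in the uniform Roe algebra of every sparse subspace is compact. Tensoring such a projection with a rank one projection on $\H$ and applying Corollary \ref{cor:projections}, we recover the result of \cite{GLW25} that bounded geometry spaces coarsely embeddable into $\ell^p$ have $ONL_{\mathcal P_{Fin}}$.

\end{document}
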